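\documentclass[12pt,reqno]{amsart}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2.9cm,right=2.9cm,top=2.8cm,bottom=2.8cm]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Div}{\mathrm{div}\,}
\newcommand{\usub}{\underline{u}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Strongly singular convective equations: a short proof]{A short existence proof for \\ strongly singular convective \\ elliptic equations in $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
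A short proof is given of the existence theorem of Gambera and Guarnotta for strongly singular convective equations in $\R^N$ with a non-homogeneous principal part. It rests on one explicit radial sub-solution and one energy estimate. No super-solution, regularity theory, or strong maximum principle is needed.
\end{abstract}

\maketitle

\section{Introduction and main result}

Let $N\geq2$ and $1<p<N$. The subject of this note is the problem
\begin{equation}
\label{prob}
\tag{P}
\left\{
\begin{alignedat}{2}
-\Div a(\nabla u) &= f(x,u)+g(x,\nabla u) \quad &&\mbox{in}\;\;\R^N,\\
u&>0 \quad &&\mbox{in}\;\;\R^N.
\end{alignedat}
\right.
\end{equation}
The map $a$ obeys condition \eqref{hypa} of Section 2, which covers the $p$-Laplacian and the $(p,q)$-Laplacian with $1<q<p$. The reaction is made of two Carath\'eodory functions, $f:\R^N\times(0,+\infty)\to[0,+\infty)$ and $g:\R^N\times\R^N\to[0,+\infty)$, such that
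\begin{equation}
\label{hypf}
\tag{${\rm H_f}$}
\begin{gathered}
\liminf_{s\to0^+}f(x,s)>0 \quad\mbox{uniformly for}\;\; x\in B_\sigma(x_0),\\
f(x,s)\leq h(x)s^{-\gamma},\qquad 0\leq h\in L^1(\R^N)\cap L^\eta(\R^N),
\end{gathered}
\end{equation}
\begin{equation}
\label{hypg}
\tag{${\rm H_g}$}
g(x,\xi)\leq k(x)|\xi|^r,\qquad 0\leq k\in L^1(\R^N)\cap L^\theta(\R^N).
\end{equation}
Here $x_0\in\R^N$, $\sigma\in(0,1)$, $\gamma\geq1$, $r\in[0,p-1)$, and, with $p^*:=\frac{Np}{N-p}$,
\begin{equation}
\label{exponents}
\eta>(p^*)',\qquad \theta>\zeta:=\left(\frac1{(p^*)'}-\frac rp\right)^{-1}.
\end{equation}
After a translation, $x_0=0$. Solutions are meant as in \cite{CP,GG}.

\begin{defi}
\label{gensol}
We call $u\in W^{1,p}_{\rm loc}(\R^N)$ a \emph{generalized solution} to \eqref{prob} when
\begin{itemize}
\item[(i)] $\essinf_K u>0$ for every compact set $K\subseteq\R^N$;
\item[(ii)] every $\phi\in C^\infty_c(\R^N)$ satisfies
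\[
\int_{\R^N}a(\nabla u)\cdot\nabla\phi=\int_{\R^N}[f(x,u)+g(x,\nabla u)]\phi.
\]
\end{itemize}
\end{defi}

We give a new proof of the following result of Gambera and Guarnotta \cite[Theorem 1.2]{GG}.

\begin{thm}
\label{mainthm}
If \eqref{hypa}, \eqref{hypf}, \eqref{hypg}, and \eqref{exponents} hold, then \eqref{prob} has a generalized solution $u\in W^{1,p}_{\rm loc}(\R^N)$.
\end{thm}

The argument runs as follows. Since $a$ is radial, one integration yields a positive sub-solution $\usub$ on all of $\R^N$ (Lemma \ref{subsol}). Let $\omega_n$ be its value on the boundary of the ball $B_n$. We truncate the reaction so that it becomes bounded, and solve the resulting equation in $B_n$ with boundary value $\omega_n$, rather than zero. Then all the solutions $u_n$ lie above the same function $\usub$ (Lemma \ref{regularized}). The main point is that, for $n\geq j$, the function $(u_n-\omega_j)_+$ has three properties at once:
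\begin{itemize}
\item it vanishes on $\partial B_n$, so it is a test function, with no cut-off;
\item it vanishes where $u_n\leq\omega_j$, so it does not meet the singularity;
\item it equals $u_n-\omega_j$ in $B_j$, so it controls $u_n$ there.
\end{itemize}
Testing with it bounds $\{u_n\}$ in $W^{1,p}(B_j)$, through the H\"older and Sobolev inequalities alone (Lemma \ref{energy}). It remains to let $n\to\infty$.

The proof in \cite{GG}, the only one known to us, also exhausts $\R^N$ by balls, and we keep its way of identifying the limit. There, however, $(u_n-\omega_j)_+$ is multiplied by a cut-off function. The resulting error terms call for an iteration lemma and for a global super-solution, which is found by solving a second convective problem in $\R^N$; a sub-super-solution theorem then places $u_n$ below it. Moreover, a sub-solution is built on each ball by minimization, Lieberman's regularity theory, and the Pucci--Serrin strong maximum principle. None of these steps is needed here. Beyond basic Sobolev space theory, we use only the three textbook facts in Proposition \ref{tools}. Related results in $\R^N$ concern weakly singular convective $p$-Laplacian systems \cite{GMM}, weakly singular $\Phi$-Laplacian systems without convection \cite{GG2}, and critical $p$-Laplacian problems \cite{BG}; see also the survey \cite{GLM}.

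The individual ingredients are known, and our contribution is the way they are combined. Truncating a singular reaction and bounding the approximate solutions locally from below is the scheme of Boccardo and Orsina \cite{BO}. In bounded domains, strongly singular problems have been handled through Stampacchia's truncations $(u-t)_+$, $t>0$, by Canino and Degiovanni \cite{CD} and by Giachetti, Mart\'inez-Aparicio, and Murat \cite{GMAM}; Lemma \ref{energy} is an estimate of this kind (compare also \cite[Section 4]{O}). Truncation at a sub-solution is customary; see, e.g., \cite{PRR}. Radial functions like $\usub$ are used to obtain decay estimates in \cite{GG2}, following \'Avila and Brock \cite{AB}. Finally, Lemmas \ref{compactness} and \ref{bounded} are easy cases of results of Leray and Lions \cite{LL} and of Boccardo and Murat \cite{BM}. We include their proofs, so that the whole argument is on view.

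\section{Preliminaries}

We write $B_t$ for the open ball of radius $t$ about the origin, $\chi_E$ for the characteristic function of $E$, and $u_+:=\max\{u,0\}$. A prime on an exponent denotes its H\"older conjugate, $\rightharpoonup$ denotes weak convergence, and $|\xi|^0:=1$.

As in \cite{GG}, we take $a(\xi)=a_0(|\xi|)\xi$ and $a(0)=0$, where $a_0:(0,+\infty)\to(0,+\infty)$ is of class $C^1$ and, for some $m,M>0$,
\begin{equation}
\label{hypa}
\tag{${\rm H_a}$}
\begin{gathered}
mt^{p-1}\leq ta_0(t)\leq M(t^{p-1}+1)\quad\forall t>0,\\
-1<i_a:=\inf_{t>0}\frac{ta_0'(t)}{a_0(t)}\leq\sup_{t>0}\frac{ta_0'(t)}{a_0(t)}<+\infty.
\end{gathered}
\end{equation}
Put $b(t):=ta_0(t)$ and $b(0):=0$. Since $tb'(t)/b(t)\geq1+i_a>0$, the function $b$ is strictly increasing and $b(t)\leq b(1)t^{1+i_a}$ on $(0,1]$. Hence $b$ is a homeomorphism of $[0,+\infty)$, with
\begin{equation}
\label{inverse}
0<b^{-1}(s)\leq(s/m)^{\frac1{p-1}}\quad\forall s>0.
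\end{equation}
It follows that $a$ is continuous and is the gradient of the strictly convex function $\xi\mapsto\int_0^{|\xi|}b$. Thus, for all $\xi$ and all $\xi_1\neq\xi_2$ in $\R^N$,
\begin{gather}
|a(\xi)|\leq M(|\xi|^{p-1}+1), \label{a1}\tag{${\rm a_1}$}\\
a(\xi)\cdot\xi\geq m|\xi|^p, \label{a2}\tag{${\rm a_2}$}\\
(a(\xi_1)-a(\xi_2))\cdot(\xi_1-\xi_2)>0. \label{a3}\tag{${\rm a_3}$}
\end{gather}
For a ball $B$, $u\in W^{1,p}(B)$, and $z\in L^{(p^*)'}(B)$, the equation $-\Div a(\nabla u)=z$ in $B$ is understood in the sense of distributions. By \eqref{a1}, Sobolev's inequality, and density, it can be tested with any function in $W^{1,p}_0(B)$.

The next statements are, in order, \cite[Exercise 4.16]{B} (a consequence of Egorov's theorem), the Minty--Browder theorem \cite[Theorem 5.16]{B}, and Schauder's theorem \cite[Corollary 11.2]{GT}.

\begin{prop}
\label{tools}
\leavevmode
\begin{itemize}
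\item[{\rm(i)}] If $1<\tau<+\infty$, $\{z_n\}$ is bounded in $L^\tau(B)$, and $z_n\to z$ a.e.\ in $B$, then $z\in L^\tau(B)$ and $z_n\rightharpoonup z$ in $L^\tau(B)$.
\item[{\rm(ii)}] If $X$ is a reflexive Banach space and $A:X\to X^*$ is continuous and strictly monotone, with $\langle A(v),v\rangle/\|v\|\to+\infty$ as $\|v\|\to+\infty$, then $A$ is bijective.
\item[{\rm(iii)}] If $K$ is a non-empty closed convex subset of a Banach space and $T:K\to K$ is continuous, with $T(K)$ relatively compact, then $T$ has a fixed point.
\end{itemize}
\end{prop}

One compactness lemma will serve both to solve the regularized problems and to pass to the limit in them.

\begin{lemma}
\label{compactness}
Let $B$ be a ball and $\tau>(p^*)'$. Suppose that $u_n\rightharpoonup u$ in $W^{1,p}(B)$ and $-\Div a(\nabla u_n)=z_n$ in $B$, with $\{z_n\}$ bounded in $L^\tau(B)$. Then, along a subsequence,
\[
(u_n,\nabla u_n)\to(u,\nabla u)\;\;\mbox{a.e.\ in}\;\;B,\qquad a(\nabla u_n)\rightharpoonup a(\nabla u)\;\;\mbox{in}\;\;L^{p'}(B).
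\]
\end{lemma}

\begin{proof}
Since $\tau'<p^*$, the Rellich--Kondrachov theorem gives $u_n\to u$ in $L^{\tau'}(B)$ and in $L^p(B)$. By \eqref{a1}, $\{a(\nabla u_n)\}$ is bounded in $L^{p'}(B)$. Set
\[
\psi(x):={\rm dist}(x,\partial B),\qquad D_n:=(a(\nabla u_n)-a(\nabla u))\cdot\nabla(u_n-u)\geq0.
\]
Testing the equation with $\psi(u_n-u)\in W^{1,p}_0(B)$, we find
\[
\int_B\psi D_n=\int_B\big[z_n\psi-a(\nabla u_n)\cdot\nabla\psi\big](u_n-u)-\int_B\psi\,a(\nabla u)\cdot\nabla(u_n-u)\to0.
\]
So $u_n\to u$ and $D_n\to0$ a.e.\ in $B$, along a subsequence. Fix $x$ with $D_n(x)\to0$, and let $\xi:=\nabla u(x)$ and $\epsilon>0$. By \eqref{a3}, $t\mapsto a(\xi+te)\cdot e$ is strictly increasing for each unit vector $e$. Therefore $|\nabla u_n(x)-\xi|\geq\epsilon$ implies
\[
D_n(x)\geq\epsilon\min_{|e|=1}\,(a(\xi+\epsilon e)-a(\xi))\cdot e>0,
\]
which can happen for finitely many $n$ only. Hence $\nabla u_n\to\nabla u$ a.e.\ in $B$. The last assertion follows from Proposition \ref{tools}(i).
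\end{proof}

\begin{lemma}
\label{bounded}
Let $B$ be a ball, $L>0$, and $F:B\times\R\times\R^N\to[0,L]$ a Carath\'eodory function. Then some $v\in W^{1,p}_0(B)$ solves $-\Div a(\nabla v)=F(x,v,\nabla v)$ in $B$.
\end{lemma}

\begin{proof}
Let $K:=\{z\in L^{p'}(B):0\leq z\leq L\}$. By \eqref{a1}--\eqref{a3} and Proposition \ref{tools}(ii), for each $z\in K$ there is a unique $v_z\in W^{1,p}_0(B)$ with $-\Div a(\nabla v_z)=z$. Testing with $v_z$ shows that these functions form a bounded subset of $W^{1,p}_0(B)$. Define $T:K\to K$ by $T(z):=F(\cdot,v_z,\nabla v_z)$.

Any sequence $\{z_n\}\subseteq K$ has a subsequence along which $z_n\rightharpoonup z\in K$ in $L^{p'}(B)$, $v_{z_n}\rightharpoonup v$ in $W^{1,p}_0(B)$, and the conclusions of Lemma \ref{compactness} (with $\tau=p'$) hold. Then $-\Div a(\nabla v)=z$, that is, $v=v_z$, and dominated convergence gives $T(z_n)\to T(z)$ in $L^{p'}(B)$ along this subsequence. This shows both that $T(K)$ is relatively compact and that $T$ is continuous. By Proposition \ref{tools}(iii), $T$ has a fixed point $z$, and $v_z$ is the required solution.
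\end{proof}

\section{Proof of the main result}

The hypotheses of Theorem \ref{mainthm} are in force throughout this section.

\subsection{An explicit sub-solution}

\begin{lemma}
\label{subsol}
There exist $\delta>0$ and a positive radial function $\usub\in C^1(\R^N)$, strictly decreasing in $|x|$, such that
\begin{equation}
\label{subineq}
-\Div a(\nabla\usub)=\delta\chi_{B_\sigma}\leq\min\{1,f(x,\usub)\}\quad\mbox{in}\;\;\R^N.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{hypf}, there are $\alpha,\beta\in(0,1)$ such that $f(x,s)\geq\beta$ for a.a.\ $x\in B_\sigma$ and all $s\in(0,\alpha)$. For $\delta\in(0,\beta)$ put
\[
\usub(x):=\int_{|x|}^{+\infty}b^{-1}(\delta\mu(t))\,{\rm d}t,\qquad\mbox{where}\quad\mu(t):=\frac1N\min\{t,\sigma^Nt^{1-N}\}.
\]
Since $p<N$, the function $\mu^{\frac1{p-1}}$ is integrable on $(0,+\infty)$. So \eqref{inverse} gives $0<\usub\leq c\,\delta^{\frac1{p-1}}$, with $c$ independent of $\delta$. We fix $\delta$ so small that $\usub<\alpha$, and the inequality in \eqref{subineq} follows. Next, $\usub\in C^1(\R^N)$, because $\mu(0^+)=0$, and
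\[
-a(\nabla\usub(x))=\delta\mu(|x|)\frac{x}{|x|}=\frac\delta N
\begin{cases}
x&\mbox{if}\;\;|x|\leq\sigma,\\
\sigma^N|x|^{-N}x&\mbox{if}\;\;|x|\geq\sigma.
\end{cases}
\]
This field is Lipschitz continuous on $\R^N$, and its divergence is $\delta\chi_{B_\sigma}$.
\end{proof}

\subsection{Solutions to regularized problems}

For $n\geq1$, let $\omega_n>0$ be the value of $\usub$ on $\partial B_n$. The sequence $\{\omega_n\}$ is decreasing, and $\usub>\omega_n$ in $B_n$.

\begin{lemma}
\label{regularized}
For every $n\geq1$ there exists $u_n\in\omega_n+W^{1,p}_0(B_n)$ such that $u_n\geq\usub$ a.e.\ in $B_n$ and
\begin{equation}
\label{ballprob}
\tag{${\rm P}_n$}
-\Div a(\nabla u_n)=z_n:=\min\{n,\,f(x,u_n)+g(x,\nabla u_n)\}\quad\mbox{in}\;\;B_n.
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{bounded}, applied to the unknown $v=u_n-\omega_n$, provides a function $u_n\in\omega_n+W^{1,p}_0(B_n)$ with
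\begin{equation}
\label{truncated}
-\Div a(\nabla u_n)=\min\{n,\,f(x,\max\{u_n,\usub\})+g(x,\nabla u_n)\}\quad\mbox{in}\;\;B_n.
\end{equation}
On the set $\{u_n<\usub\}$, the right-hand side is at least $\min\{1,f(x,\usub)\}\geq\delta\chi_{B_\sigma}$. We test \eqref{subineq} and \eqref{truncated} with $\phi:=(\usub-u_n)_+\in W^{1,p}_0(B_n)$ and subtract, obtaining
\[
\int_{\{u_n<\usub\}}(a(\nabla\usub)-a(\nabla u_n))\cdot(\nabla\usub-\nabla u_n)\leq0.
\]
By \eqref{a3}, $\nabla\phi=0$, whence $\phi=0$. Thus $u_n\geq\usub$, and \eqref{truncated} reduces to \eqref{ballprob}.
\end{proof}

\subsection{Generalized solution to problem \eqref{prob}}

Let $n\geq j\geq1$. Lemma \ref{regularized}, \eqref{hypf}, and \eqref{hypg} give
\begin{align}
u_n>\omega_j\quad&\mbox{a.e.\ in}\;\;B_j,\label{below}\\
0\leq z_n\leq\omega_j^{-\gamma}h+k|\nabla u_n|^r\quad&\mbox{a.e.\ in}\;\;B_n\cap\{u_n>\omega_j\}.\label{reaction}
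\end{align}

\begin{lemma}
\label{energy}
For every $j\geq1$, the sequence $\{u_n\}_{n\geq j}$ is bounded in $W^{1,p}(B_j)$.
\end{lemma}

\begin{proof}
Since $1<(p^*)'<\eta$ and $1<\zeta<\theta$, we have $h\in L^{(p^*)'}(\R^N)$ and $k\in L^\zeta(\R^N)$. Note also that $\frac1\zeta+\frac rp+\frac1{p^*}=1$.

As $\omega_n\leq\omega_j$, the function $v_n:=(u_n-\omega_j)_+$ belongs to $W^{1,p}_0(B_n)$, and $\nabla v_n=\chi_{\{v_n>0\}}\nabla u_n$. Test \eqref{ballprob} with $v_n$. By \eqref{a2}, \eqref{reaction}, and the H\"older and Sobolev inequalities,
\begin{equation}
\label{mainest}
\begin{split}
m\|\nabla v_n\|_{L^p(B_n)}^p&\leq\int_{B_n}z_nv_n\leq\int_{B_n}\big(\omega_j^{-\gamma}h+k|\nabla v_n|^r\big)v_n\\
&\leq c_S\Big(\omega_j^{-\gamma}\|h\|_{L^{(p^*)'}(\R^N)}+\|k\|_{L^\zeta(\R^N)}\|\nabla v_n\|_{L^p(B_n)}^r\Big)\|\nabla v_n\|_{L^p(B_n)},
\end{split}
\end{equation}
where the Sobolev constant $c_S$ depends on $N$ and $p$ only. Since $r+1<p$, this bounds $\|\nabla v_n\|_{L^p(B_n)}$, and hence $\|v_n\|_{L^{p^*}(B_n)}$, independently of $n$. By \eqref{below}, $u_n=v_n+\omega_j$ in $B_j$, and the conclusion follows.
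\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Lemma \ref{energy} and a diagonal extraction, there are $u\in W^{1,p}_{\rm loc}(\R^N)$ and a subsequence such that $u_n\rightharpoonup u$ in $W^{1,p}(B_j)$ for every $j$. Condition \eqref{exponents} allows us to choose $\tau$ with
\[
\max\left\{\frac1\eta,\;\frac1\theta+\frac rp\right\}<\frac1\tau<\frac1{(p^*)'}.
\]
Fix $j$. By \eqref{below}--\eqref{reaction}, H\"older's inequality, and Lemma \ref{energy}, $\{z_n\}_{n\geq j}$ is bounded in $L^\tau(B_j)$. Lemma \ref{compactness} then gives, along a further subsequence,
\[
(u_n,\nabla u_n)\to(u,\nabla u)\;\;\mbox{a.e.\ in}\;\;B_j,\qquad a(\nabla u_n)\rightharpoonup a(\nabla u)\;\;\mbox{in}\;\;L^{p'}(B_j).
\]
In particular, $u\geq\omega_j>0$ a.e.\ in $B_j$. As $f$ and $g$ are Carath\'eodory functions, we infer that $z_n\to f(\cdot,u)+g(\cdot,\nabla u)$ a.e.\ in $B_j$, and thus weakly in $L^\tau(B_j)$, by Proposition \ref{tools}(i). Letting $n\to\infty$ in \eqref{ballprob}, we arrive at
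\[
\int_{B_j}a(\nabla u)\cdot\nabla\phi=\int_{B_j}[f(x,u)+g(x,\nabla u)]\phi\quad\forall\phi\in C^\infty_c(B_j).
\]
Since $j$ is arbitrary, $u$ meets both requirements of Definition \ref{gensol}.
\end{proof}

\begin{rmk}
The proof yields slightly more than Theorem \ref{mainthm}.

First, the bound $f(x,s)\leq h(x)s^{-\gamma}$ entered only through \eqref{reaction}. It can be replaced by the following condition: for each $t>0$ there is $h_t\in L^1(\R^N)\cap L^\eta(\R^N)$ such that $f(x,s)\leq h_t(x)$ whenever $s\geq t$. This admits every $\gamma\geq0$, as well as singularities like $h(x)e^{1/s}$.

Second, the lower line of \eqref{hypa} served only to show that $b$ is an increasing homeomorphism of $[0,+\infty)$, and it can be replaced by this requirement.

Third, the bounds drawn from \eqref{mainest} hold on the whole of $B_n$. By Fatou's lemma, and because $\omega_j\to0$, they give $(u-t)_+\in L^{p^*}(\R^N)$ and $|\nabla(u-t)_+|\in L^p(\R^N)$ for every $t>0$. So $u$ vanishes at infinity, in the sense that each set $\{u>t\}$ has finite measure.
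\end{rmk}

\end{document}
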